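\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Rainbow matchings in 2-factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matching is \emph{orthogonal} to a factorization of a graph if it has exactly one edge in each factor. Alspach conjectured in 1988 that every 2-factorization of a simple $2d$-regular graph has an orthogonal matching. This was known for graphs with at least $2d+d^{3/4+o(1)}$ vertices. Combining the layered alternating paths of Woolbright, Brouwer--de Vries--Wieringa and Aharoni--Kotlar--Ziv with absorption, we prove the conjecture for all sufficiently large $d$, with no condition on the number of vertices.
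\end{abstract}
\maketitle

\section{Introduction}

A \emph{2-factorization} of a simple $2d$-regular graph is a partition of its edges into $d$ spanning 2-regular subgraphs. We regard these subgraphs as colours, and call a matching \emph{rainbow} if its edges have distinct colours. Alspach \cite{Als} proposed the following:

\begin{conjecture}\label{alspach}
Every 2-factorization of a simple $2d$-regular graph has a rainbow matching of size $d$.
\end{conjecture}

The number $n$ of vertices is at least $2d+1$. At this extreme the graph is complete, and the matching has to use all colours and all vertices but one.

The conjecture was proved for $n\ge 4d-5$ by Alspach, Heinrich and Liu \cite{AHL}. The range was extended by Kouider and Sotteau \cite{KS}, by Stong \cite{Sto} to $n\ge 3d-2$, and by Qu, Wang and Yan \cite{QWY} to $n\ge 2\sqrt2\,d+4.5$. Anstee and Caccetta \cite{AC} found rainbow matchings of size $d-O(d^{2/3})$ for every $n$. The best result known to us is that of Munh\'a Correia, Pokrovskiy and Sudakov \cite{CPS}, who proved the conjecture for $n\ge 2d+d^{3/4+o(1)}$. We remove the condition on $n$:

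\begin{thm}\label{main}
There is $d_0$ such that Conjecture~\ref{alspach} holds for all $d\ge d_0$.
\end{thm}

Our starting point is the argument of Woolbright \cite{Woo} and Brouwer, de Vries and Wieringa \cite{BVW}, which Aharoni, Kotlar and Ziv \cite{AKZ} carried over to two matroids. One takes a maximum rainbow set, collects in layers whatever can be released along alternating paths, and shows that the layers outgrow the set. We use this idea twice. It gives an elementary proof for $n\ge 2d+d^{4/5}$, a range also covered by \cite{CPS}. Applied to an auxiliary rainbow problem, it also provides the one vertex that can be left uncovered when $n=2d+1$.

The absorber is modelled on Montgomery's proof \cite{Mon23} that large Latin squares have near transversals. Switches, a colour that may be repeated, and the gradual reduction of the set of unused colours all come from there. We find our switches by Janzer's method of counting closed walks \cite{Jan}. The idea of absorbing integer combinations of edges is due to Keevash \cite{Kee}.

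\section{Preliminaries}

Throughout, $G$ is a simple $2d$-regular graph on $n$ vertices with a 2-factorization, $C$ is its set of colours, and $d$ is large. Vertices and colours are called \emph{elements}. An edge is identified with the triple consisting of its ends and its colour, so a rainbow matching is a set of disjoint triples. Every element lies in at most $n$ edges, and any two elements lie in at most two.

Orient every cycle of every factor, and let $x^a$ be the successor of $x$ in colour $a$. The maps $x\mapsto x^a$ and $a\mapsto x^a$ are injective. For an ordered pair of vertices $k=(x,y)$ write $k^{ab}=(x^a,y^b)$. We call $k$ a \emph{$c$-pair} if $xy$ is an edge of colour $c$. In a union of sets, a pair stands for its two vertices.

A set of elements is identified with their formal sum. The \emph{excess} of an integer combination of elements is obtained by counting each vertex as $1$ and each colour as $-2$, so edges have excess $0$. A \emph{link} is the sum of a vertex and a colour. For a matching $M$, not necessarily rainbow, $V(M)$ is its vertex set and $\chi(M)$ is the formal sum of the colours of its edges.

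\begin{defn}
A \emph{subsystem} $H$ consists of some elements and some edges of $G$ on them. A set is \emph{tiled} in $H$ if it is a disjoint union of edges of $H$. A \emph{switch} for sets $X_1,\dots,X_j$ is a set $W$, disjoint from all of them, such that each $W\cup X_i$ is tiled.
\end{defn}

Besides the inequalities of Chernoff and McDiarmid we need two known results.

\begin{fact}[Molloy and Reed \cite{MR}]\label{MR}
The edges of a 3-uniform hypergraph with degrees at most $D$ and codegrees at most $2$ can be partitioned into $D+O(D^{2/3}\log^4D)$ matchings.
\end{fact}

\begin{fact}[Montgomery \cite{Mon19}]\label{template}
There is $t_0$ such that for every $t\ge t_0$ there is a bipartite graph of maximum degree at most $100$, with sides $P$ and $Q_1\cup Q_2$, where $|P|=3t$ and $Q_1,Q_2$ are disjoint sets of size $2t$, in which $P$ can be matched onto $Q_1\cup Q$ for every $Q\subseteq Q_2$ of size $t$.
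\end{fact}

\section{Proof of Theorem \ref{main}}

We begin with the case in which there are many spare vertices.

\begin{lem}\label{sparse}
If $n\ge 2d+d^{4/5}$ then $G$ has a rainbow matching of size $d$.
\end{lem}

\begin{proof}
Let $R$ be a maximum rainbow matching, and suppose that it misses a colour $\alpha$. Let $U$ be the set of uncovered vertices and put $t=\lceil d^{1/4}\rceil$.

A \emph{search} is a sequence $X_0\subseteq\dots\subseteq X_t$ of sets of colours, built as follows. Let $X_0=\{\alpha\}$. Given $X_i$, choose a vertex $u_{i+1}\in U$ that was not chosen before. To get $X_{i+1}$, add the colour of every edge of $R$ that has an end joined to $u_{i+1}$ by a colour of $X_i$. The vertex is chosen so as to maximize $g_i=|X_{i+1}\setminus X_i|$.

For every $c\in X_i$ there is a rainbow matching of size $|R|$ that misses $c$, covers no vertex of $U\setminus\{u_1,\dots,u_i\}$, and contains all edges of $R$ with colours outside $X_i$. Indeed, if the colour of $f\in R$ enters $X_{i+1}$ through an edge of colour $c\in X_i$, then we substitute this edge for $f$ in the matching belonging to $c$.

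Run $\lfloor |U|/(2t)\rfloor$ searches in succession, never choosing a vertex twice. The set $U'$ of vertices never chosen has size at least $|U|/2$. A \emph{leak} of a search is an edge $uu'$ with $u\in U'$, $u'\in U$ and colour in $X_t$. By the maximality of $R$, the vertex $u'$ was chosen in that search. So each colour has leaks in at most one search, and at most $2t$ of them. Hence some search has $O(t^2d/|U|)\le|U'|$ leaks. Fix this search.

For $P,Q\subseteq C$, count the edges with colours in $P$ that join $U'$ to the ends of edges of $R$ with colours in $Q$, and let $m(P,Q)$ be this number divided by $|U'|$. For $P\subseteq X_t$ and $i<t$ we have
\begin{align*}
m(P,C)&\ge 2|P|-1, & m(C,X_i)&\le 2|X_i|-2,\\
m(P,P)&\le 4|P|^2/|U'|, & m(X_i,C\setminus X_i)&\le 2g_i .
\end{align*}
It follows that $m(C\setminus X_i,X_i)\le 2g_i-1$, and in particular $g_i\ge1$. For $i<j<t$ and $P=X_j\setminus X_i$ we obtain
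\[
2|P|-1\le(2g_i-1)+4|P|^2/|U'|+2g_j .
\]
Thus $|P|\le 2(g_i+g_j)$ whenever $|P|\le|U'|/4$.

Put $r=\lceil3\ln d\rceil$, and suppose that $|X_{k+r}\setminus X_{k-r}|\le|U'|/4$ for some $r\le k<t-r$. The sums $S_s=g_{k-s}+\dots+g_{k+s}$ then satisfy $S_s\ge\frac32S_{s-1}$ for $1\le s\le r$. This gives $S_r>d$, which is impossible. Therefore $|X_t|=\Omega(t|U'|/r)>d$, a contradiction.
\end{proof}

From now on $n\le 2d+d^{4/5}$. Put
\[
\ell=10^5,\qquad \eta=n^{-1/\ell},\qquad K=\eta^{40}n=n^{0.9996},\qquad T=4n^2d^2 .
\]
A subsystem is \emph{dense} if each of its elements lies in at least $(1-\eta)n$ of its edges.

\begin{defn}
A \emph{frame} of a subsystem $H$ is a tuple $(e,f,a,b,g)$ such that, for some colours $c,c'$,
\begin{enumerate}[(i)]
\item $e,f$ are $c$-pairs and $e^{ab},g$ are $c'$-pairs;
\item these four edges lie in $H$, and so do the four edges of colours $a,b$ from $e$ to $e^{ab}$ and from $f$ to $f^{ab}$;
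\item the vertices of $e,f,e^{ab},f^{ab},g$ and the colours $a,b,c,c'$ are $14$ distinct elements.
\end{enumerate}
A \emph{bypass} of the frame is a switch in $H$ for $f^{ab},g$ of size at most $44\ell$. The frame is \emph{blocked} in $H$ if some set of at most $K$ elements meets all its bypasses.
\end{defn}

The ten elements of a frame outside $f^{ab}\cup g$ form one bypass. To cover $f^{ab}$, use $a,b$ on $f\cup f^{ab}$, $c$ on $e$, and $c'$ on $e^{ab}$. To cover $g$, use $a,b$ on $e\cup e^{ab}$, $c$ on $f$, and $c'$ on $g$.

Given $e$, there are at most $2n\cdot d^2\cdot 2n=T$ choices of $f$, $(a,b)$ and $g$. If $H$ is dense and $e$ spans an edge of $H$, then conditions (i)--(iii) exclude an $O(\eta)$ fraction at each of these three steps. So there are $(1-O(\eta))T$ frames with this $e$. The same holds with $e$ and $f$ interchanged.

\begin{lem}\label{core}
There is a dense subsystem $H$, missing $O(\eta^2n)$ elements and $O(\eta^2n^2)$ edges of $G$, such that
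\begin{enumerate}[(i)]
\item every vertex $x$ of $H$ has a \emph{twin}, namely a vertex $x'\ne x$ such that $x+\mu$ and $x'+\mu$ are edges of $H$ for some link $\mu$;
\item every pair occurs as $e$ or as $f$ in at most $\eta T$ blocked frames of $H$.
\end{enumerate}
\end{lem}

Fix such an $H$, and let $B$ be the set of elements outside it. Tilings and frames now refer to $H$. Write $\xi\approx\xi'$ if $\xi-\xi'$ is a signed sum of $O(1)$ edges of $H$. The constants implicit in this notation are absolute.

\begin{lem}\label{walk}
Let $\xi$ be a signed sum of at most $200$ elements of $H$. For all but $o(n)$ vertices $x$ of $H$ the following holds.
\begin{enumerate}[(i)]
\item If $\xi$ has excess $-1$, then $\xi\approx x+c_x$ for some colour $c_x$ of $H$.
\item If $\xi$ has excess $2$, then $\xi\approx x+y_x$ for some vertex $y_x\ne x$ of $H$.
\end{enumerate}
Moreover, the maps $x\mapsto c_x$ and $x\mapsto y_x$ take each value $O(1)$ times.
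\end{lem}

\begin{lem}\label{serve}
There are a set $Z$ of $o(n)$ elements of $H$ and a rainbow matching $M_0$ of $G$, contained in $B\cup Z$ and covering $B$, such that
\begin{enumerate}[(i)]
\item every unblocked frame has $\Omega(K)$ disjoint bypasses avoiding $Z$;
\item for every link $\lambda$ of elements of $H$, either $w+\lambda\approx0$ for some vertex $w\notin B\cup Z$, or $M_0$ has an edge $w+\mu$ whose link $\mu$ satisfies $\mu\subseteq Z$ and $\mu\approx\lambda$.
\end{enumerate}
\end{lem}

Call a set \emph{small} if it consists of $Z$ and $O(n^{0.995})$ further elements. Small sets have size $o(n)$, and every unblocked frame has a bypass avoiding any given small set.

\begin{lem}\label{absorber}
For every constant $L$ and every small set $\Phi$ there is a tiled set $A$ of size $O(n^{0.99}\log n)$, disjoint from $\Phi$, with the following property. Let $X$ be a set of elements of $H$ that has excess $0$ and is disjoint from $A$.
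\begin{enumerate}[(i)]
\item If $|X|\le n^{3/4}$, then some tiled subset of $A\cup X$ misses at most $150$ of its elements.
\item If $X$ is a signed sum of at most $L$ edges of $H$, then $A\cup X$ is tiled.
\end{enumerate}
\end{lem}

\begin{lem}\label{nibble}
Suppose that the element set of a subsystem has excess $0$, and that each element lies in $(1-o(1))n$ of its edges. Then it has a rainbow matching missing $O(n^{0.7})$ of its elements.
\end{lem}

We postpone the proofs of these five lemmas, and first deduce the theorem.

Let $L$ be a sufficiently large absolute constant. Apply Lemma~\ref{absorber} three times, to get disjoint sets $A_1,A_2,A_3$ avoiding $Z$. Remove from $H$ these sets, the elements of $M_0$, and $n-2d$ further vertices, which we call \emph{spare}. Apply Lemma~\ref{nibble} to what remains, and then Lemma~\ref{absorber}(i) to $A_3$ and the missed elements. We obtain a rainbow matching $R$ that consists of $M_0$ and edges of $H$, and includes tilings of $A_1$ and $A_2$. It misses only the spare vertices and a set $X_0$ of excess $0$ and size at most $150$.

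Suppose that $n\ge2d+2$, and let $\sigma$ consist of $X_0$ and two spare vertices. By Lemma~\ref{walk}(ii), $\sigma\approx x+y$ for two distinct vertices $x,y$ that are covered by $R\setminus M_0$ and lie outside $A_1$. Remove from $R$ the edges at $x$ and $y$. Let $X$ consist of $\sigma$ and the elements of these edges other than $x,y$. Then $X\approx0$. Replacing the tiling of $A_1$ by one of $A_1\cup X$ gives a rainbow matching that uses every colour.

Suppose that $n=2d+1$, and let $\sigma$ consist of $X_0$ and the spare vertex. By Lemma~\ref{walk}(i), $-\sigma\approx\lambda$ for some link $\lambda$. Let $w$ be the vertex given by Lemma~\ref{serve}(ii). If $w$ is not covered by $R$, put $X=\sigma-w$. Otherwise remove its edge $w+\mu$ from $R$, and put $X=\sigma+\mu$. Under both alternatives of the lemma, $X$ is a set of elements of $H$ with $X\approx0$. Choose $j\in\{1,2\}$ with $w\notin A_j$, and replace the tiling of $A_j$ by one of $A_j\cup X$. Again every colour is used, as the theorem requires.

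\begin{proof}[Proof of Lemma~\ref{core}]
Start with all of $G$, and repeatedly apply the first applicable rule below. An element is deleted together with its edges.
\begin{enumerate}[(R1)]
\item Delete an element that lies in fewer than $(1-\eta)n$ edges.
\item Delete a vertex that has no twin.
\item Delete the edge spanned by a pair that violates (ii).
\end{enumerate}
Let $t_i$ be the number of applications of rule (R$i$).

\begin{claim}\label{trace}
$t_3\le\eta^3n^2$.
\end{claim}

Assume the claim for the moment. As long as at most $\eta n/8$ elements have been deleted, an element deleted by (R1) must have lost at least $\eta n/2$ edges through (R3). So there are $O(\eta^2n)$ such deletions during this period.

Now let $x$ be deleted by (R2). For each of its edges $xy$, the other edge $x'y$ of the same colour at $y$ was removed earlier. It was not removed by (R2), since $y$ is still present and $x'$ had the twin $x$. Hence at all times $(1-\eta)nt_2\le2(t_3+nt_1)$. The threshold $\eta n/8$ is therefore never reached, and the lemma follows.

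To prove Claim~\ref{trace}, suppose that it fails. Each application of (R3) destroys more than $\eta T$ blocked frames. We thus get a family of $\Omega(\eta^4n^6)$ frames $\varphi$, each blocked by some set $F_\varphi$ in a dense subsystem $H_\varphi$. These subsystems are nested.

Write $k=f^{ab}$ and $k'=g$ for the two distinguished pairs of $\varphi$. An \emph{extension} of $\varphi$ is a choice of colours $a',b'$ such that
\begin{itemize}
\item $k^{a'b'}$ and $(k')^{a'b'}$ span edges of $H_\varphi$, whose colours $z,z'$ are called the \emph{ends}, and the four edges leading to these pairs from $k,k'$ lie in $H_\varphi$;
\item the elements of $\varphi$, the colours $a',b'$ and the four new vertices form a set of size $20$, called the \emph{support}, which contains neither end;
\item $F_\varphi$ contains none of $a',b',z,z'$ and none of the new vertices.
\end{itemize}
All but $O(\eta n^2)$ choices of $a',b'$ qualify.

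The support is a switch for $z,z'$. For example, use $z$ on $k^{a'b'}$, use $a',b'$ on $k'\cup(k')^{a'b'}$, and cover $k$ with the ten-element bypass. On the other hand, let $W$ be a switch in $H_\varphi$ for $z,z'$ that avoids the support and $F_\varphi$. Then
\begin{equation}\label{bypass}
W\cup\{z,z',a',b'\}\cup k^{a'b'}\cup(k')^{a'b'}
\end{equation}
is a switch for $k,k'$ avoiding $F_\varphi$. To cover $k$, use $a',b'$ on $k\cup k^{a'b'}$, use $z'$ on $(k')^{a'b'}$, and tile $W\cup\{z\}$. The case of $k'$ is symmetric. If $z=z'$, the set \eqref{bypass} with $W=\emptyset$ is already such a switch. Hence the ends of every extension are distinct.

There are $O(n^6)$ frames, and each element lies in $O(n^5)$ of them. Given a frame and an end, either of $a',b'$ determines the other up to $O(1)$ choices. Consequently each element occurs in $O(n^7)$ extensions, and $O(n^6)$ extensions have a given end and a given element in their support.

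Call an element \emph{popular} if it lies in more than $\eta^{20}n^6$ of the sets $F_\varphi$. There are $O(\eta^{20}n)$ popular elements. Discard the extensions that have a popular element in their support or as an end. Regard the $\Omega(\eta^4n^8)$ remaining extensions as the edges of a multigraph $\Gamma$ on $C$, each joining its two ends.

Say that an extension $\gamma$ of $\varphi$ \emph{hits} an extension $\gamma'$ if $F_\varphi$ or the support of $\gamma$ meets the support or the ends of $\gamma'$. The maximum degree of $\Gamma$ is $O(n^7)$, and a given edge of $\Gamma$ is hit by $O(\eta^{20}n^7)$ of the edges at a given vertex.

Let $J$ be the adjacency matrix of $\Gamma$, and put $w_j=\operatorname{tr}J^{2j}$. The largest eigenvalue of $J$ is at least the average degree, which is $\Omega(\eta^4n^7)$. By H\"older's inequality,
\[
w_{\ell-1}\le d^{1/\ell}w_\ell^{1-1/\ell}=O(\eta^{-9}n^{-14})\,w_\ell .
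\]
Consider the closed walks $z_0\gamma_1z_1\cdots\gamma_{2\ell}z_0$ in which $\gamma_1$ hits one of $\gamma_2,\dots,\gamma_{\ell+1}$. Put $y=z_{\ell+1}$ and $\theta=\eta^{10}n^7$. First take those with
\[
J^\ell(z_1,y)\le\theta J^{\ell-1}(z_0,y).
\]
Choosing the part from $y$ to $z_0$, then $\gamma_1$, and then the rest, we see that there are $O(\theta n^7)w_{\ell-1}=O(\eta)w_\ell$ of them. For the others, choose the part from $z_1$ to $y$, then $\gamma_1$, and then the rest. Their number is $O(\eta^{20}n^7/\theta)w_\ell=o(w_\ell)$.

Allowing for rotations and reflections, we find a closed walk of length $2\ell$ in which no edge hits an edge in another position. Its edges are distinct, so it contains a cycle. Let $\gamma$ be an edge of this cycle whose subsystem $H_\varphi$ is largest, and let $z,z'$ be its ends. The rest of the cycle is a path from $z$ to $z'$. The supports along this path, together with its inner vertices, form a switch $W$ in $H_\varphi$ for $z,z'$. It avoids $F_\varphi$ and the support of $\gamma$. Then \eqref{bypass} is a bypass of $\varphi$ avoiding $F_\varphi$, a contradiction.
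\end{proof}

\begin{proof}[Proof of Lemma~\ref{walk}]
Let $\zeta$ be a signed sum of $O(1)$ elements of $H$, of excess $0$. After subtracting a multiple of an edge of $H$, it is a sum of differences $c-c'$ of colours and differences $u-u'$ of vertices. For a vertex $y$ we have
\[
y+c-c'\approx(y^c)^{c'}\qquad\text{and}\qquad y+u-u'\approx(u')^{a},
\]
where $a$ is the colour of $yu$. Each relation requires two edges of $H$, and by density these are present for all but $O(\eta n)$ vertices $y$. Both maps are at most two-to-one. Composing them, for all but $o(n)$ vertices $x$ we get a vertex $y$ with $x+\zeta\approx y$, and each $y$ occurs $O(1)$ times.

For (i), fix a vertex $u$ of $H$, take $\zeta=-\xi-u$, and let $c_x$ be the colour of $yu$. For (ii), fix a colour $c$ of $H$, take $\zeta=-\xi-c$, and let $y_x$ be one of the two $c$-neighbours of $y$, other than $x$. The last edge used belongs to $H$ for all but $o(n)$ choices of $x$.
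\end{proof}

\begin{proof}[Proof of Lemma~\ref{serve}]
Twins satisfy $x\approx x'$. Take a maximal family of disjoint pairs of twins, and call them \emph{couples}. By Lemma~\ref{core}(i), for every vertex $w$ of $H$ there is a couple $\{x,x'\}$ with $w\approx x\approx x'$.

For each link $\lambda$ of elements of $H$, Lemma~\ref{walk}(i) gives a set $\Lambda(\lambda)$ of $(1-o(1))n$ such links $\mu\approx\lambda$, in which every element occurs $O(1)$ times. Call $\lambda$ an \emph{orphan} if no member of $\Lambda(\lambda)$ lies in an edge of $H$. Choose a maximal family of orphans $\lambda_1,\dots,\lambda_m$ for which the sets $\Lambda(\lambda_i)$ are disjoint. Every orphan $\lambda$ then satisfies $\lambda\approx\lambda_i$ for some $i$.

An \emph{option} for $i$ is a pair $(w,\mu)$ such that $\mu\in\Lambda(\lambda_i)$ and $w+\mu$ is an edge of $G$. We call $w$ its \emph{head}. Since the colours are 2-factors, each $i$ has $(2-o(1))n$ options. The edges of the options lie outside $H$, and each edge accounts for at most two options. Hence $m=O(\eta^2n)$, and each element of $H$ lies in at most $2\eta n$ options. Discard the options whose two vertices form a couple. There are at most $n$ of them altogether.

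Partition the elements of $H$ into couples and singletons, and put $q=\eta^{1/10}$. Independently for each part, select at most one of its elements and place it in $Z_1$ or in $Z_2$, so that each element lands in each of these sets with probability $q$. Let $Z=Z_1\cup Z_2$. Also mark each option with head in $B$ independently with probability $q$. An option \emph{survives} if its link lies in $Z_1$, and it is either marked or has its head in $Z_2$. This has probability $q^3$.

With high probability $|Z|=o(n)$. Condition (i) also holds with high probability, since an unblocked frame has $\Omega(K)$ bypasses no two of which meet the same part. Next, consider the number of survivors among the options of one index, or of one head. Each random choice affects it by $O(\eta n)$, and these effects add up to $O(n)$. By McDiarmid's inequality, with high probability all these numbers are within $q^4n$ of their means. Finally, every $b\in B$ lies in at least $n/3$ edges whose other two elements are in different parts. We can therefore fix an outcome in which (i) holds, $|Z|=o(n)$, and
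\begin{enumerate}[(a)]
\item every set $I$ of indices has at least $(2|I|-1-o(|I|))q^3n$ surviving options;
\item every vertex is the head of at most $(1+o(1))q^3n$ surviving options;
\item every $b\in B$ lies in at least $q^2n/4$ edges whose other elements are in $Z_1$.
\end{enumerate}

Take a maximum family of disjoint surviving options for distinct indices. Suppose that it misses an index $i_0$. We grow a set $I$, starting from $\{i_0\}$. For each $i\in I$ we keep an alternating path, namely a sequence of distinct indices $i_0,\dots,i_r=i$ in $I$, together with a surviving option for each $i_s$, $s<r$, whose head is the one used by $i_{s+1}$. The links of these options are required to be disjoint from each other and from the links of the family.

Call a surviving option for $i\in I$ \emph{admissible} if its link avoids the links of the family and of the path to $i$. This excludes $O(m)=o(q^3n)$ options for $i$. By (a) and (b), the admissible options have more than $|I|-1$ distinct heads. So one of them has a head that is not used by an index in $I$. Heads lie outside $Z_1$, so if this head is not used at all, then switching along the path enlarges the family. Hence the head is used by a new index, which we add to $I$. Thus $I$ grows indefinitely, which is absurd.

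The family therefore has an option for every index. Let $M_0$ consist of its edges. By (c) we can extend $M_0$ greedily to cover $B$, since only $O(\eta^2n)$ elements are ever used. Orphans satisfy the second alternative of (ii). If $\lambda$ is not an orphan, then $w+\lambda\approx0$ for some vertex $w$ of $H$. Since $Z$ contains no couple, we may take $w\notin Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{absorber}]
The first claim allows colours to be repeated a prescribed number of times.

\begin{claim}\label{bank}
Let $E$ be a set of at most $n^{0.995}$ edges of $H$, and let $M\subseteq E$ be a matching. There is a set $W$ of size $O(|E|)$, avoiding the ends of these edges and any given small set, such that $W\cup V(M')$ is tiled for every matching $M'\subseteq E$ with $\chi(M')=\chi(M)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{bank}]
First let $f_1,\dots,f_j$, $j\le100$, be distinct pairs of the form $(x,x^c)$ that span edges of $H$ of one colour $c$. By Lemma~\ref{core}(ii), there are $(1-O(\eta))T$ tuples $(e,a,b,g)$ for which every $(e,f_i,a,b,g)$ is an unblocked frame. For all but $o(T)$ of them, the sets $\{a,b\},g,f_1^{ab},\dots,f_j^{ab}$ are disjoint, and avoid the $f_i$ and a given small set. Choose a bypass $S_i$ for each frame, avoiding everything chosen so far. Then
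\[
\{a,b\}\cup g\cup\bigcup_i(f_i^{ab}\cup S_i)
\]
is a switch for $f_1,\dots,f_j$ of bounded size. To cover $f_i$, use $a,b$ on $f_i\cup f_i^{ab}$, tile $S_i\cup g$, and tile $S_l\cup f_l^{ab}$ for $l\ne i$.

Now treat each colour $c$ of $E$ in turn. Let $E_c$ be its set of edges in $E$, and suppose that $h$ of them are in $M$. Take the graph of Fact~\ref{template} with $t=\max(t_0,|E_c|)$. Identify $E_c$ with a subset of $Q_2$. Identify $Q_1$ and $t-h$ further members of $Q_2$ with new vertex-disjoint edges of $H$ of colour $c$, and delete the rest of $Q_2$. Put into $W$ the ends of the new edges. For each member of $P$, add to $W$ a new switch for the vertex pairs of its neighbours. The matchings of Fact~\ref{template} give the required tilings.
\end{proof}

A \emph{converter} for an integer combination $v$ of colours is a set $W$ together with two matchings $M^+,M^-$ of $H$, with vertices in $W$, such that $W\setminus V(M^+)$ and $W\setminus V(M^-)$ are tiled and $\chi(M^+)-\chi(M^-)=v$. Disjoint converters can be added, and interchanging the two matchings negates $v$.

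\begin{claim}\label{convert}
If a combination $v$ of colours is a signed sum of a bounded number of edges of $H$, then it has a converter of bounded size avoiding any given small set.
\end{claim}

\begin{proof}[Proof of Claim~\ref{convert}]
Write $v=\sum\varepsilon_i(x_i+y_i+c_i)$ with $\varepsilon_i=\pm1$. At each vertex, the positive occurrences can be paired with the negative ones. Give an independent uniformly random colour to each such pair of occurrences. Let $a_i,b_i$ be the colours thus given to the two vertices of $e_i=(x_i,y_i)$. Then $\sum\varepsilon_i(a_i+b_i)=0$.

A pair of occurrences of $x$ that received the colour $a$ determines the vertex $x^a$. With probability $1-o(1)$ these vertices are distinct and avoid the small set. By Lemma~\ref{core}(ii) and Markov's inequality, with probability $1-o(1)$ each $(e_i,a_i,b_i)$ is completed to an unblocked frame by at least $2n^2$ choices of $(f,g)$. Fix such an outcome, and let $c_i'$ be the colour of $e_i^{a_ib_i}$.

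The edges on the pairs $e_i^{a_ib_i}$ with $\varepsilon_i=1$, and those with $\varepsilon_i=-1$, form two matchings with the same vertex set. They give a converter for $\sum\varepsilon_ic_i'$.

For each $i$, choose a completion $(f,g)$ and a bypass $S$ such that $f\cup f^{a_ib_i}\cup g\cup S$ avoids the small set and the converters already chosen. This set is a converter for $c_i+c_i'-a_i-b_i$. Here $M^+$ consists of the edges on $f$ and $g$, and $M^-$ consists of the two edges from $f$ to $f^{a_ib_i}$. The claim follows, since
\[
v=\sum\varepsilon_i(c_i+c_i'-a_i-b_i)-\sum\varepsilon_ic_i'.\qedhere
\]
\end{proof}

\emph{Construction of $A$.} Fix a colour $c_0\notin\Phi$ of $H$. We use paths of $H$ whose edges alternate between $c_0$ and other colours, the latter being distinct. Such a path is a \emph{chain} if its first and last edges have colour $c_0$. It is a \emph{connector} if it has five edges, of which the second and fourth have colour $c_0$. The colour $c_0$ is not counted among the colours of these paths. The following families exist.
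\begin{enumerate}[(a)]
\item For any two vertices $u,v$ of $H$, there are $\Omega(n)$ connectors from $u$ to $v$ with disjoint sets of inner vertices and of colours.
\item For any colour $c\ne c_0$ of $H$, there are $\Omega(n)$ vertex-disjoint chains with the single colour $c$.
\item For any $50$ colours of $H$ other than $c_0$, there are $\Omega(n)$ vertex-disjoint chains, each having exactly ten colours, all among these.
\end{enumerate}
For (a), all but $O(\eta n^2)$ of the sequences $u,x,x^{c_0},y,y^{c_0},v$ are connectors. A given inner vertex or colour occurs in $O(n)$ of them. For (b), extend an edge of colour $c$ at both ends, using the choice between two $c_0$-neighbours to keep the new vertices distinct. For (c), note that from all but $O(\eta n)$ vertices, every directed walk of length at most $21$ in these $51$ colours lies in $H$. Build a directed chain greedily from each such vertex. At every step at most $9$ colours are already used, and at most $40$ would make us revisit a vertex. Each vertex lies on $O(1)$ of the resulting chains.

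Delete from these families the paths that meet $\Phi$, ignoring the prescribed vertices and colours. Select every edge of $H$ of colour $c_0$, and every other colour of $H$, independently with probability $p=n^{-1/100}$, leaving out those that meet $\Phi$. Let $E_1$ consist of the selected edges that share no vertex with another selected edge. Let $C_1$ be the set of selected colours.

Call a path \emph{usable} if its $c_0$-edges are in $E_1$ and, in the case of a connector, its colours are in $C_1$. This has probability at least $p^{11}/2$, and each family has $\Omega(n)$ members for which these events are independent. So we may assume that $|E_1|,|C_1|\le2pn$ and that every family has at least $n^{0.8}$ usable members.

For each $c\in C_1$, join the ends of a chain of type (b) by a connector. This gives an 8-cycle with four edges of colour $c_0$ and four other colours, one of them $c$. Choose these cycles greedily, so that they share no element but $c_0$, avoid $\Phi$ and $V(E_1)$, and each has just one colour in $C_1$. Let $E_2$ be the set of their $c_0$-edges and $C_2$ the set of their other colours. Put $A_0=V(E_1)\cup V(E_2)\cup C_2$.

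Let $L'$ be a constant that is large in terms of $L$. Let $\mathcal V$ be the set of integer combinations of $C_2\cup\{c_0\}$ that are signed sums of at most $L'$ edges of $H$. We use the standard argument for dissociated sets (see \cite{TV}). Choose a maximal family $v_1,\dots,v_r\in\mathcal V$ with distinct subset sums. Then
\[
2^r\le(2rL'+1)^{|C_2|+1},
\]
so $r=O(pn\log n)$. By maximality, every member of $\mathcal V$ is a combination of the $v_i$ with coefficients in $\{0,\pm1\}$. By Claim~\ref{convert}, choose disjoint converters for all $v_i$ and all $-v_i$, avoiding $\Phi\cup A_0\cup\{c_0\}$.

Let $E$ consist of $E_1$, $E_2$ and all matchings of the converters. Let $M$ consist of $E_1$ and all the matchings $M^-$. Take $W$ from Claim~\ref{bank}, and one further edge of colour $c_0$. Choose them disjoint from each other, from $\Phi\cup A_0$ and from the converters. Let $A$ be the union of $A_0$, the converters, $W$ and this edge.

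\emph{Properties of $A$.} Consider matchings of $H$ on the vertices of $A_0\cup X$ that consist of \emph{virtual} edges, taken from $E_1\cup E_2$, and other edges with distinct colours from $C_2\cup X$. The initial matching consists of $E_1$ and the edges of the 8-cycles with colours in $C_2$. Together with Claim~\ref{bank}, it shows that $A$ is tiled. We modify it by two operations.

To \emph{join} two uncovered vertices, take a usable connector between them whose $c_0$-edges and colours have not been touched. Switch to the virtual edges on the three 8-cycles that carry its colours, and then switch along the connector. This covers the two vertices and leaves nine more colours of $C_2$ unused.

To \emph{insert} an untouched usable chain whose colours are unused, switch along it and then join its two ends. We shall perform $O(n^{3/4})$ operations, so untouched usable paths are always available.

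Suppose that $X$ has $j$ colours and $2j$ vertices. Join its vertices in pairs, so that $10j$ colours are unused. From now on all vertices are covered after each operation. By counting, if $s$ colours are unused then there are $|E_1|+s$ virtual edges.

For (i), insert chains of type (c) as long as $s\ge50$. Each insertion decreases $s$ by one. When $s<50$, delete $s$ virtual edges, and apply Claim~\ref{bank} to the remaining ones together with the matchings $M^-$. This tiles all but $3s$ elements of $A\cup X$.

For (ii), insert a chain of type (b) for each colour of $X$. The set $D$ of unused colours is now contained in $C_2$. The sum of the edges of our matching has changed by $X-D+|D|c_0$, in $O(L)$ operations. Hence $D-|D|c_0\in\mathcal V$. Pass from $M^-$ to $M^+$ in a set of converters whose values add up to $D-|D|c_0$. The virtual edges and the current matchings of the converters then have colour sum $\chi(M)+D$. Keep one of these edges for each colour of $D$, and apply Claim~\ref{bank} to the others. This tiles $A\cup X$.
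\end{proof}

\begin{proof}[Proof of Lemma~\ref{nibble}]
We first make the degrees nearly equal, in the spirit of the regularity boosting of \cite{GKLO}. Let $\mathcal U$ be the space of real functions $r$ on the elements whose sum over the vertices is twice their sum $s(r)$ over the colours. Give the edge $\{x,y,c\}$ the weight
\[
\frac1n\Bigl(r(x)+r(y)+r(c)-\frac{4s(r)}n\Bigr),
\]
and let $(\Psi r)(z)$ be the total weight at the element $z$. Then $\Psi$ maps $\mathcal U$ to itself.

With $o(n)$ exceptions, the edges at a vertex cover each other vertex once and each colour twice, and the edges at a colour cover each vertex twice. Hence $\|\Psi r-r\|_\infty=o(\|r\|_\infty)$. Constant functions belong to $\mathcal U$, so the equation $\Psi r=n/2$ has a solution, and all its values are $(1+o(1))n/2$. The corresponding weights are $\frac12+o(1)$.

Keep each edge independently with probability equal to its weight. With high probability all degrees are within $n^{0.6}$ of $n/2$. The largest of the matchings given by Fact~\ref{MR} then misses $O(n^{2/3}\log^4n)$ elements. This proves the last lemma, and with it Theorem~\ref{main}.
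\end{proof}

\section{Hamilton decompositions and Kirkman triple systems}

The case $n=2d+1$ includes two classical families of designs. A \emph{Hamilton decomposition} of $K_n$ is a partition of its edges into Hamilton cycles. A \emph{Kirkman triple system} of order $n$ is a partition of the edges of $K_n$ into triangles, which are grouped into \emph{parallel classes}, each covering every point once. For these objects Theorem~\ref{main} gives the following:

\begin{cor}
Let $n$ be odd and sufficiently large.
\begin{enumerate}[(i)]
\item Every Hamilton decomposition of $K_n$ has a matching with one edge on each cycle.
\item In every Kirkman triple system of order $n$, all points but one can be split into pairs so that the triangles containing these pairs belong to distinct parallel classes.
\end{enumerate}
\end{cor}

\begin{proof}
The cycles in (i), and the parallel classes in (ii), form a 2-factorization of $K_n$ with $d=(n-1)/2$ factors.
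\end{proof}

\end{document}
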